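\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Homotopy formulas for Cousin groups and OT manifolds]{Homotopy formulas for Cousin groups and for Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

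\begin{document}

\begin{abstract}
We give a short proof of the theorem of Otiman and Toma on the Dolbeault cohomology of convex domains in strongly dispersive Cousin groups. It uses only Fourier series of smooth functions and the homotopy formula of de Rham theory, and it applies to every open set invariant under the maximal compact subgroup. We also give short proofs of the converse and of the Hodge decomposition for Oeljeklaus-Toma manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Cousin groups are the connected complex Lie groups on which every holomorphic function is constant. They have the form $\C^n/\Lambda$, and their Dolbeault cohomology depends on Diophantine properties of $\Lambda$, as shown by Vogt \cite{v82,v83} and by Kazama and Umeno \cite{Kaz,KU}. Otiman and Toma \cite[Theorem 3.1]{OtT} determined the Dolbeault cohomology of all convex domains in $\C^n/\Lambda$ when $\Lambda$ is \emph{strongly dispersive}. They also showed that this hypothesis is necessary, and they deduced the Hodge decomposition for the Oeljeklaus-Toma (OT) manifolds of \cite{OT}. The later computations in \cite{ADOS,Kas1,Kas2,OS} take these results as input, and we know of no other proof of them.

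The proof in \cite{OtT} follows Vogt's. The domain is fibred over a complex torus, the fibres are shown to be Stein, and this is used to represent each class by a form which is holomorphic along the fibres. The $\db$-equation is then solved one Fourier mode at a time, and the resulting small denominators are controlled by estimating Laurent series on a Reinhardt domain. Holomorphic forms need a separate argument, and the linear independence of the generators comes from Fr\"olicher's inequality.

We replace these steps by one explicit homotopy operator on all smooth forms, see Theorem~\ref{main} and formula \eqref{eq:h}. The idea is to move each Fourier coefficient a short distance inside the domain, in a direction depending on its frequency, before dividing by the small denominator. The move is homotopic to the identity, and it produces an exponentially small factor which cancels the denominator. No Stein theory and no convergence theory of Laurent series is needed. Convexity enters only through the shape of the domain and the Poincar\'e lemma. The same notation gives the converse in a few lines, see Theorem~\ref{thm:converse}. For OT manifolds an even simpler homotopy commutes with the units. It yields the Hodge decomposition without spectral sequences and without prior knowledge of the Betti numbers, see Theorem~\ref{thm:OT}.

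Several ingredients are borrowed. The Fourier expansion, the interior product which solves a single mode, and the lower bound in Proposition~\ref{prop:small} are those of \cite{v83,OtT}. Integrating a Fourier coefficient in a direction where an exponential weight decreases is a familiar device, for instance in Treves' work on tube complexes \cite{Tr}. In Section~\ref{section:OT}, the averaging over a torus comes from the de Rham computation of Istrati and Otiman \cite{IO}, a Liouville-type inequality was already applied to OT manifolds by Battisti and Oeljeklaus \cite{BO}, and the inversion of a constant vector field under such an inequality is classical, cf.\ \cite{GW}. Our contribution is the pair of homotopies in Lemmas~\ref{lem:key} and~\ref{lem:OT}.

\section{Preliminaries on Cousin groups}\label{section:prelim}

This section fixes notation and restates strong dispersiveness in terms of characters.

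In suitable linear coordinates a Cousin group is $X=\C^n/\Lambda$, where $\Lambda$ is generated by the columns of a matrix
\begin{equation}\label{eq:P}
P=\begin{pmatrix}0&T\\ I_{n-m}&R\end{pmatrix},\qquad 1\leq m\leq n.
\end{equation}
Here the columns $t_1,\dots,t_{2m}$ of $T$ are a real basis of $\C^m$, and $R$ is a real matrix of size $(n-m)\times 2m$; see \cite[Proposition 2]{v82}. We fix such coordinates.

\begin{definition}[{\cite[Definition 2.4]{OtT}}]
One calls $\Lambda$ \emph{strongly dispersive} if for every $a\in(0,1)$ there is $C(a)>0$ such that
\[
\|{}^t\sigma R+{}^t\tau\|\geq C(a)\,a^{|\sigma|}\qquad\text{for all }\sigma\in\Z^{n-m}\setminus\{0\},\ \tau\in\Z^{2m}.
\]
\end{definition}

The choice of norms does not affect this condition, and we use Euclidean ones.

Write $z'=(z_1,\dots,z_m)$ and $(z_{m+1},\dots,z_n)=x+\ii y$. The real span of $\Lambda$ is $V=\{y=0\}$. Thus $\T:=V/\Lambda$ is a compact torus, and $X=\T\times\R^{n-m}$ as a real Lie group. A convex $\Lambda$-invariant subset of $\C^n$ contains, together with any point $z$, the convex hull $z+V$ of $z+\Lambda$. Hence a \emph{convex domain} in $X$, that is, a domain whose inverse image in $\C^n$ is convex, has the form $\T\times B$ with $B\subset\R^{n-m}$ open and convex.

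The characters of $\T$ are the functions $e^{\ii\ell}$, where $\ell$ runs through the lattice $\Lambda^*$ of real linear forms on $V$ with $\ell(\Lambda)\subset2\pi\Z$. We always decompose $\ell$ as
\[
\ell(z',x)=\xi(z')+\eta\cdot x ,
\]
with $\xi$ a real linear form on $\C^m$ and $\eta\in\R^{n-m}$.

\begin{proposition}\label{prop:small}
The group $\Lambda$ is strongly dispersive if and only if for every $\delta>0$ there is $c_\delta>0$ such that
\begin{equation}\label{eq:small}
|\xi|\geq c_\delta\, e^{-\delta|\eta|}\qquad\text{for all }\ell\in\Lambda^*\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
Write the row of values of $\ell$ on the columns of $P$ as $2\pi({}^t\sigma,-{}^t\tau)$. This identifies $\Lambda^*$ with $\Z^{n-m}\times\Z^{2m}$, and
\[
\eta=2\pi\sigma,\qquad (\xi(t_1),\dots,\xi(t_{2m}))=-2\pi({}^t\sigma R+{}^t\tau).
\]
Since the $t_j$ form a basis, $|\xi|$ and $\|{}^t\sigma R+{}^t\tau\|$ bound each other up to constant factors. The latter is at least $1$ if $\sigma=0$ and $\tau\neq0$. For $\sigma\ne0$ the two conditions match, with $a=e^{-2\pi\delta}$.
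\end{proof}

Let $B\subset\R^{n-m}$ be open. All forms below are smooth and complex valued. A form $\alpha$ on $\T\times B$ is $\T$-invariant when its coefficients with respect to the $dz_j,d\bar z_j$ depend only on $y$. We then write $\|\alpha\|_{r,K}$ for their $C^r$ norm on a compact set $K\subset B$. We use the following standard fact, which is proved by integration by parts. Every form on $\T\times B$ has a unique Fourier expansion
\[
\omega=\sum_{\ell\in\Lambda^*}e^{\ii\ell}\omega_\ell
\]
in which the $\omega_\ell$ are $\T$-invariant and \emph{rapidly decreasing}: $\|\omega_\ell\|_{r,K}=O((1+|\ell|)^{-k})$ for all $r$, $K$ and $k$. Conversely, for every rapidly decreasing family the series converges in the $C^\infty$ topology. The term $\omega_0$ is the average of $\omega$ over $\T$, so $\omega\mapsto\omega_0$ commutes with $d$ and $\db$.

\section{Dolbeault cohomology of domains in Cousin groups}\label{section:Cousin}

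We now prove \cite[Theorem 3.1]{OtT} and then its converse.

\begin{theorem}\label{main}
Let $X=\C^n/\Lambda$ be a Cousin group with $\Lambda$ strongly dispersive, and let $U\subset X$ be a convex domain. For all $p,q\geq0$, the classes of the forms
\[
dz_I\wedge d\bar z_J,\qquad I\subset\{1,\dots,n\},\quad J\subset\{1,\dots,m\},\quad |I|=p,\quad |J|=q,
\]
are a basis of $H^q(U,\Omega^p)=H^{p,q}_{\db}(U)$. In particular this space has dimension $\binom np\binom mq$.
\end{theorem}

We first write $\db$ on a single Fourier mode. Let $U=\T\times B$, where for the moment $B$ is any open set. Let $E$ be the bigraded exterior algebra over $\C$ on $dz_1,\dots,dz_n,d\bar z_1,\dots,d\bar z_m$, and let $A(B)$ be the de Rham algebra of $B$. By letting $dy_j\in A(B)$ stand for $\db y_j=\frac{\ii}{2}d\bar z_{m+j}$, we identify the algebra of $\T$-invariant forms on $U$ with the graded tensor product
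\[
A(B)\otimes E .
\]
Thus $A^k(B)$ has bidegree $(0,k)$. Operators on $A(B)$ will act on $A(B)\otimes E$ through the first factor. By the chain rule, $\db$ acts on invariant forms as the exterior derivative $d_B$ of $B$.

Given $\ell\in\Lambda^*$, put
\[
\theta:=\ii\,\db\xi=\sum_{j=1}^m\theta_j\,d\bar z_j\in E .
\]
As $\xi$ is real, $\sum|\theta_j|^2=|\xi|^2/4$. From $\ii\,\db x_j=\db y_j$ we get $\db(\ii\ell)=\theta+\db(\eta\cdot y)$. So for invariant $\alpha$,
\begin{equation}\label{eq:D}
\db(e^{\ii\ell}\alpha)=e^{\ii\ell}D_\ell\alpha,\qquad\text{where}\quad D_\ell:=e^{-\eta\cdot y}\circ(d_B+\theta\wedge)\circ e^{\eta\cdot y}.
\end{equation}

\begin{lemma}\label{lem:key}
Suppose that $\Lambda$ is strongly dispersive. There are operators $h_\ell$ of bidegree $(0,-1)$ on $A(B)\otimes E$, for $\ell\in\Lambda^*\setminus\{0\}$, with the following properties.
\begin{enumerate}
\item[(i)] $D_\ell h_\ell+h_\ell D_\ell=\mathrm{id}$.
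\item[(ii)] For every compact $K\subset B$ and every $r\geq 0$ there are a compact $K'\subset B$ and a constant $C$ such that $\|h_\ell\alpha\|_{r,K}\leq C(1+|\ell|)^r\|\alpha\|_{r,K'}$ for all $\ell\ne0$ and all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using a partition of unity, fix a smooth function $\eps\colon B\to(0,\infty)$ such that $B$ contains the closed ball of radius $\eps(y)$ about each of its points $y$. Given $\ell\neq0$, let $\nu=\eta/|\eta|$, or $\nu=0$ if $\eta=0$, and define
\[
F\colon[0,1]\times B\to B,\qquad F(t,y)=F_t(y)=y-t\eps(y)\nu .
\]
The homotopy formula of de Rham theory states that
\[
d_BS+Sd_B=F_1^*-\mathrm{id},\qquad\text{where}\quad S\alpha=\int_0^1(\partial_t\lrcorner\, F^*\alpha)\,dt .
\]
By \eqref{eq:small} we have $\xi\neq0$. Let $\iota$ be the interior product with the constant vector field $4|\xi|^{-2}\sum_j\bar\theta_j\,\partial/\partial\bar z_j$. Its coefficients are at most $2/|\xi|$ in modulus, and $\iota\theta=1$.

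The operators $d_B$ and $S$ are odd and act on the factor $A(B)$, while $\theta\wedge$ and $\iota$ are odd and act on the factor $E$. Hence each of the former anticommutes with each of the latter. For $\nabla:=d_B+\theta\wedge$ it follows that
\[
\nabla\iota+\iota\nabla=\mathrm{id},\qquad \nabla S+S\nabla=F_1^*-\mathrm{id}.
\]
Since $F_1^*$ commutes with $\nabla$, the operator $Q:=\iota F_1^*-S$ satisfies $\nabla Q+Q\nabla=\mathrm{id}$. Therefore $h_\ell:=e^{-\eta\cdot y}\circ Q\circ e^{\eta\cdot y}$ satisfies (i).

Because $\eta\cdot F_t(y)-\eta\cdot y=-t\eps(y)|\eta|$, this operator is
\begin{equation}\label{eq:h}
h_\ell\alpha=e^{-\eps|\eta|}\,\iota F_1^*\alpha-\int_0^1e^{-t\eps|\eta|}\,(\partial_t\lrcorner\, F^*\alpha)\,dt .
\end{equation}
To prove (ii), set $K'=\{y+\eps(y)w : y\in K,\ |w|\leq1\}$ and $\delta=\min_K\eps>0$. The implied constants below do not depend on $\ell$, $t$ or $\alpha$. As $|\nu|\leq1$, the map $F$ sends $[0,1]\times K$ into $K'$, and each of its derivatives is bounded there independently of $\ell$. So $F_1^*\alpha$ and $\partial_t\lrcorner\,F^*\alpha$ have $C^r$ norm $O(\|\alpha\|_{r,K'})$ on $K$. Moreover
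\[
\|e^{-t\eps|\eta|}\|_{r,K}=O\big((1+|\eta|)^re^{-t\delta|\eta|}\big),\qquad 0\leq t\leq1 .
\]
Inserting these bounds in \eqref{eq:h} gives
\[
\|h_\ell\alpha\|_{r,K}=O\Big((1+|\eta|)^r\Big(\frac{e^{-\delta|\eta|}}{|\xi|}+1\Big)\|\alpha\|_{r,K'}\Big),
\]
and $e^{-\delta|\eta|}/|\xi|\leq1/c_\delta$ by \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\omega$ be a form on $U=\T\times B$. By Lemma~\ref{lem:key}(ii) the family $(h_\ell\omega_\ell)_{\ell\ne0}$ is rapidly decreasing. Hence $h\omega:=\sum_{\ell\neq0}e^{\ii\ell}h_\ell\omega_\ell$ is a smooth form, and it may be differentiated term by term. By \eqref{eq:D} and Lemma~\ref{lem:key}(i),
\[
\db h\omega+h\db\omega=\omega-\omega_0 .
\]
Thus averaging is a homotopy inverse to the inclusion of $(A(B)\otimes E,d_B)$ in the Dolbeault complex of $U$, and this inclusion induces an isomorphism
\begin{equation}\label{eq:general}
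\bigoplus_{k+j=q}H^k_{dR}(B,\C)\otimes E^{p,j}\ \cong\ H^{p,q}_{\db}(U).
\end{equation}
For convex $B$, the Poincar\'e lemma reduces the left side to $E^{p,q}$, which has the stated basis.
\end{proof}

Since $U$ is homotopy equivalent to the $(n+m)$-dimensional torus $\T$, and $\sum_{p+q=l}\binom np\binom mq=\binom{n+m}l$, we obtain the Hodge decomposition in the sense of \cite{OtT}.

\begin{corollary}
For $U$ as in Theorem~\ref{main}, $\dim H^l_{dR}(U,\C)=\sum_{p+q=l}\dim H^q(U,\Omega^p)$ for all $l$.
\end{corollary}

\begin{remark}
We have proved \eqref{eq:general} for every open set $B$, convex or not. When $B=\R^{n-m}$, one may take for $\eps$ any positive constant, and then \eqref{eq:small} is needed for just one value of $\delta$. This weaker hypothesis is called weak dispersiveness in \cite{OtT}, so \eqref{eq:h} also recovers Vogt's computation \cite{v83} of the cohomology of $X$ itself.
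\end{remark}

We turn to the converse, which is \cite[Theorem 3.4]{OtT}.

\begin{theorem}\label{thm:converse}
Let $X=\C^n/\Lambda$ be a Cousin group all of whose convex domains $U$ satisfy $\dim H^1(U,\OO)<\infty$. Then $\Lambda$ is strongly dispersive.
\end{theorem}

\begin{proof}
For $\ell\neq0$ the function $g_\ell=e^{\ii\ell-\eta\cdot y}$ on $X$ is not constant, and $\db g_\ell=g_\ell\theta$ by \eqref{eq:D}. Since $X$ is a Cousin group, $\theta\neq0$.

Fix $\delta>0$ and let $U=\T\times B$ with $B=\{|y|<\delta/2\}$. Let $\mathcal F$ be the Fr\'echet space of smooth functions on $U$ with average zero over $\T$, and $\mathcal Z$ that of $\db$-closed $(0,1)$-forms with average zero. The map $\db\colon\mathcal F\to\mathcal Z$ is injective, because $\db f=0$ forces $f_\ell\theta=0$ for each $\ell$ by \eqref{eq:D}. Its cokernel is a direct summand of $H^1(U,\OO)$, so its image has a finite dimensional complement $W$. By the open mapping theorem, the continuous bijection $\mathcal F\oplus W\to\mathcal Z$ has a continuous inverse. Hence there are $C$, $r$ and a compact $K\subset B$ with
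\[
|f(0)|\leq C\|\db f\|_{C^r(\T\times K)}\qquad\text{for all }f\in\mathcal F .
\]
Taking $f=g_\ell$ gives $1\leq C'|\xi|(1+|\ell|)^re^{\delta|\eta|/2}$. When $|\xi|\leq1$ the right side is at most $C''|\xi|e^{\delta|\eta|}$, with $C''$ independent of $\ell$. This proves \eqref{eq:small}, the case $|\xi|>1$ being trivial.
\end{proof}

\section{Hodge decomposition for Oeljeklaus-Toma manifolds}\label{section:OT}

We recall the construction of \cite{OT}. In this section $K$ denotes a number field of degree $N=s+2t$, with $s,t\geq1$. Its embeddings $\sigma_1,\dots,\sigma_N$ are ordered so that the first $s$ are the real ones and $\sigma_{s+t+j}=\bar\sigma_{s+j}$ for $1\leq j\leq t$. Let $\Gamma$ be a group of totally positive units which is mapped isomorphically onto a lattice of $\R^s$ by
\[
\lambda(u)=(\log\sigma_1(u),\dots,\log\sigma_s(u)).
\]
Let $\HH$ be the upper half-plane and $z_1,\dots,z_{s+t}$ the coordinates on $\HH^s\times\C^t$. An algebraic integer $a\in\OO_K$ acts by $z_j\mapsto z_j+\sigma_j(a)$, and $u\in\Gamma$ acts by $z_j\mapsto\sigma_j(u)z_j$. The OT manifold of $(K,\Gamma)$ is the compact complex manifold
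\[
M=(\HH^s\times\C^t)/(\OO_K\rtimes\Gamma).
\]

Put $z_{s+t+j}:=\bar z_{s+j}$ for $1\leq j\leq t$ and $v_j:=\log\operatorname{Im}z_j$ for $1\leq j\leq s$. For $I\subset\{1,\dots,N\}$ let $\sigma_I=\prod_{j\in I}\sigma_j$. Then $u^*dz_I=\sigma_I(u)\,dz_I$ and $u^*v=v+\lambda(u)$. Let $D$ stand for either $d$ or $\db$, and write $Dv_L=\bigwedge_{j\in L}Dv_j$.

\begin{theorem}\label{thm:OT}
For both $D=d$ and $D=\db$, the classes of the forms
\[
Dv_L\wedge dz_I,\qquad L\subset\{1,\dots,s\},\quad I\subset\{1,\dots,N\},\quad \sigma_I|_\Gamma\equiv1,
\]
are a basis of the $D$-cohomology of $M$. Consequently, for all $l$,
\[
\dim H^l_{dR}(M,\C)=\sum_{p+q=l}\dim H^q(M,\Omega^p).
\]
\end{theorem}

The last equality is \cite[Theorem 4.5]{OtT}. The basis for $d$ is due to Istrati and Otiman \cite[Theorem 3.1]{IO}, and the basis for $\db$ was derived from \cite{OtT} by Kasuya \cite{Kas1}. None of these results is used below.

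Forms on $M$ are the $\Gamma$-invariant forms on $\widehat M=(\HH^s\times\C^t)/\OO_K=\T\times\R^s_{>0}$, where now $\T$ is the compact torus $(\R^s\times\C^t)/\OO_K$. Let $\mathcal A$ be the complex of forms on $\widehat M$ which are invariant under both $\Gamma$ and $\T$.

\begin{lemma}\label{lem:OT}
The inclusion of $\mathcal A$ in the complex of forms on $M$ induces an isomorphism in $D$-cohomology.
\end{lemma}

\begin{proof}
Since $\Gamma$ normalizes $\T$, averaging over $\T$ commutes with $\Gamma$ as well as with $D$. It therefore suffices to find a contracting homotopy, commuting with $\Gamma$, for the complex $\mathcal N$ of forms on $\widehat M$ with average zero.

By the nondegeneracy of the trace form, the characters of $\T$ are given on $\R^s\times\C^t$ by
\[
\chi_b=\exp\Big(2\pi\ii\sum_{j=1}^N\sigma_j(b)z_j\Big),\qquad b\in\mathfrak d^{-1}:=\{b\in K:\operatorname{Tr}(b\OO_K)\subset\Z\}.
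\]
The vector field $Z=\partial/\partial\bar z_{s+t}$ satisfies $Z\chi_b=2\pi\ii\,\sigma_N(b)\chi_b$. Choose an integer $k\geq1$ with $k\mathfrak d^{-1}\subset\OO_K$. For $b\neq0$ the norm of $kb$ is a nonzero integer, so
\[
|\sigma_N(b)|^{-1}\leq k^N\max_j|\sigma_j(b)|^{N-1}.
\]
Division by $\sigma_N(b)$ thus preserves rapid decrease. Hence the Lie derivative $\mathcal L_Z$, which applies $Z$ to the coefficients of a form, is bijective on $\mathcal N$.

Let $\iota_Z$ be the interior product with $Z$. We have $D\iota_Z+\iota_ZD=\mathcal L_Z$: for $d$ this is Cartan's formula, and for $\db$ it is the part of that formula of bidegree $(0,0)$. In particular $\mathcal L_Z$ commutes with $D$, so
\[
h=\iota_Z\mathcal L_Z^{-1}\qquad\text{satisfies}\qquad Dh+hD=\mathrm{id}\quad\text{on }\mathcal N .
\]
The operator $h$ does not change when $Z$ is multiplied by a nonzero constant. Every $u\in\Gamma$ carries $Z$ to such a multiple, so $h$ commutes with $\Gamma$.
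\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OT}]
The forms $Dv_1,\dots,Dv_s,dz_1,\dots,dz_N$ are $D$-closed and make up a $\T$-invariant coframe of $\widehat M$. So $\mathcal A$ consists of the forms $\sum f_{L,I}(v)\,Dv_L\wedge dz_I$ with
\[
f_{L,I}(v+\lambda(u))=\sigma_I(u)^{-1}f_{L,I}(v)\qquad\text{for all }u\in\Gamma,
\]
and it is the direct sum of the subcomplexes $\mathcal A_I$ obtained by fixing $I$. Consider
\[
\Sigma_I=\{\mu\in\C^s: e^{\mu\cdot\lambda(u)}=\sigma_I(u)^{-1}\text{ for all }u\in\Gamma\}.
\]
Choosing logarithms on a basis of $\Gamma$ shows that $\Sigma_I$ is not empty. It is then a translate of $2\pi\ii$ times the dual lattice of $\lambda(\Gamma)$. For any $\mu\in\Sigma_I$ the functions $e^{-\mu\cdot v}f_{L,I}$ are $\lambda(\Gamma)$-periodic. Expanding them in Fourier series, we see that the elements of $\mathcal A_I$ are exactly the sums
\[
\sum_{\mu\in\Sigma_I}e^{\mu\cdot v}\,c_\mu\wedge dz_I
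\]
with $(c_\mu)$ a rapidly decreasing family in the exterior algebra over $\C$ on $Dv_1,\dots,Dv_s$.

The operator $D$ multiplies $c_\mu$ on the left by $\sum_j\mu_jDv_j$. For $\mu\neq0$, the odd derivation sending $Dv_j$ to $\bar\mu_j/|\mu|^2$ is a contracting homotopy for this multiplication. These derivations are uniformly bounded, because $\Sigma_I\setminus\{0\}$ stays away from $0$. So the terms with $\mu\neq0$ form an acyclic direct summand. The term $\mu=0$ is present exactly when $\sigma_I|_\Gamma\equiv1$, and $D$ vanishes on it. By Lemma~\ref{lem:OT} this gives the two bases. They have the same number of elements in each total degree, which is the last assertion.
\end{proof}

\end{document}
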